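# The diffusion limit of inductive means on singular spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Sturm's inductive means, the standard recursive approximation to the Fréchet mean $\mu$, for i.i.d. data of finite variance on a CAT(0) Euclidean complex of any dimension. Under a nondegeneracy condition, their rescaled images under $\log_\mu$ converge weakly to a reflected diffusion on a convex cone. This diffusion has a singular drift, homogeneous of degree $-1$, which is generated by fluctuations on a hierarchy of smaller scales. On the space of phylogenetic trees the condition holds whenever the support of the data contains a neighbourhood of $\mu$, wherever $\mu$ lies. The singular drift is then of Bessel type, with explicit dimensions that need not be integers. Some condition is necessary: we construct compactly supported laws on tree space whose rescaled inductive means have no limit distribution.

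## 1. Introduction

Many kinds of data take values in spaces that are glued from flat pieces and are not manifolds. The best known example is the space of phylogenetic trees [7]. On such a space $(\mathbf M,d)$ the usual measure of location is the Fréchet mean $\mu$, the minimiser of $x\mapsto \mathrm E[d(x,X)^2]$. It is unique when $\mathbf M$ is complete and CAT(0), but it rarely has a closed form. Sturm [24] introduced the *inductive means*
$$S_1=X_1,\qquad S_{k+1}=[S_k,X_{k+1}]_{1/(k+1)},$$
where $[x,y]_h$ is the point a fraction $h$ of the way along the geodesic from $x$ to $y$. For i.i.d. data he proved that $\mathrm E[d(S_n,\mu)^2]\le\sigma^2/n$, where $\sigma^2=\mathrm E[d(X_1,\mu)^2]$. This recursion is a standard way of averaging trees; cf. [2] and [23].

The fluctuations of *sample* Fréchet means have been studied extensively. On manifolds, central limit theorems are given in [6] and [17], and Le [20] showed that the whole rescaled sequence converges to a linear image of Brownian motion. On singular spaces the limits are projections of Gaussian laws, possibly distorted; cf. [3], [4], [14], [15] and [22].

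Less is known for recursive means. On manifolds, a Gaussian diffusion limit was found in [1], and it differs in general from the limit in [20]. For Euclidean stochastic approximation, Gaussian limits hold when the mean objective is smooth or has a smooth active manifold [11], [12], and constraints can produce reflection [9]. On singular spaces, the only distributional result for $S_n$ that we know of is that of Basrak [5] for metric trees, which are one-dimensional. This leaves three questions. Do rescaled inductive means converge on singular spaces of higher dimension? If so, to what process? How do they compare with sample Fréchet means?

We show that, under a nondegeneracy condition, $n^{-1/2}[nt]\log_\mu S_{[nt]}$ converges weakly to the solution of
$$dV_t=dW_t-t^{-1}\nabla q(V_t)\,dt+b(V_t)\,dt+dL_t$$
in a convex cone. The first two terms correspond to those in [1], and $L$ is normal reflection. The term $b$ has no counterpart for means on manifolds or on metric trees. It arises because $S_n$ also fluctuates transversally to the cone, on the scales $n^{-3/4},n^{-7/8},\dots$. These fluctuations vanish in the limit, but their average effect does not.

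On tree space this gives the limit for every law of finite variance whose support contains a neighbourhood of $\mu$. For instance, suppose that $\mu$ is the star tree and the Fréchet function has zero derivative towards a binary tree, in which direction the data have variance $\Gamma$. Then $n\,d(S_n,\mu)^2/\Gamma$ is asymptotically chi-squared with $(\Gamma+\sigma^2)/(2\Gamma)$ degrees of freedom. We also show that, without nondegeneracy, there may be no limit at all.

Drifts induced by fast transversal noise are known in smooth Euclidean problems from the work of Katzenberger [16]. See [21] for stochastic gradient descent, and [19] for Langevin dynamics, where Bessel processes also occur. That theory uses a smooth projection onto a manifold of equilibria, which is not available here. We instead combine convexity and the classical averaging method with an induction on dimension. Section 2 develops the geometry. Section 3 proves a limit theorem for an auxiliary class of chains, chosen so that their transversal fluctuations can be described by chains of the same class. Section 4 deduces the results for inductive means.

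## 2. The geometry near a Fréchet mean

By a *complex* we mean a complete CAT(0) space obtained by gluing convex Euclidean polyhedra, its cells, along isometric faces, so that each bounded set meets finitely many cells; cf. [8]. Cells are geodesically convex. A *cone* is a complex that is a Euclidean cone with vertex $0$ and has finitely many cells, all conical.

The tangent cone $T_p$ at a point $p$ of a complex is a cone. The map $\log_p$ is 1-Lipschitz, preserves distances from $p$, and takes some $\operatorname{ball}(p,\rho)$, $\rho\le1$, isometrically onto $\operatorname{ball}(0,\rho)$. We identify these two balls. Throughout, $A$ denotes a finite constant whose value may change.

In a cone, write $|y|=d(0,y)$ and $2\langle y,x\rangle=|y|^2+|x|^2-d(y,x)^2$. Two points lie, together with the vertex, in a flat sector or on a line. Let $y\oplus x$ be their vector sum there, so that $y\oplus x=(k+1)[y/k,x]_{1/(k+1)}$ for every $k>0$. The function $\langle\cdot,x\rangle$ is concave and $|x|$-Lipschitz, and the CAT(0) inequality gives
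$$|y\oplus x|^2=|y|^2+2\langle y,x\rangle+|x|^2,\quad \langle y\oplus x,v\rangle\ge\langle y,v\rangle+\langle x,v\rangle,\quad d(y\oplus x,y'\oplus x)\le d(y,y').\tag{1}$$

For a point $c$ of a cone, let $\mathcal L_c$ be the linear span of the open cell containing $c$. It is a Euclidean factor of $T_c$, so we may define the folding map
$$\pi_c(y)=c+\log_c y;$$
cf. [3], [15] and [22]. It is 1-Lipschitz. It is positively homogeneous and preserves norms, because it is an isometry on the sector spanned by $c$ and $y$. Choose $\rho_c>0$ so that it takes $\operatorname{ball}(c,2\rho_c)$ isometrically onto a ball. This chart defines $v+e$ for $v\in\operatorname{ball}(c,\rho_c)$ and $e\in\mathcal L_c$ with $|e|<\rho_c$.

The first lemma compares one step of the inductive mean with the operation $\oplus$.

**Lemma 1.** *Let $p$ be a point and $X$ a random point of a complex $\mathbf M$, with $\eta=\log_pX$ square integrable. On $\operatorname{ball}(p,\rho)$ define*
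$$R(y)=\tfrac12\mathrm E[d(y,X)^2-d(y,\eta)^2],\qquad G(y)=R(y)-\mathrm E\langle y,\eta\rangle .$$
*For $y\in\mathbf M$ and real $k\ge1$, put $z=k\log_py$ and $z^+=(k+1)\log_p[y,X]_{1/(k+1)}$.*

(i) *We have $d(z^+,z\oplus\eta)\le4\rho^{-1}d(p,y)(1+|\eta|)$.*

(ii) *The function $G$ is convex, $R\ge0=R(0)$, and $|R(y)-R(y')|\le A(|y|+|y'|)d(y,y')$ on $\operatorname{ball}(p,\rho/2)$. As $\varepsilon\downarrow0$, $\varepsilon^{-2}R(\varepsilon\,\cdot)$ converges uniformly on bounded subsets of $T_p$.*

(iii) *Fix $c\in T_p$. Let $v\in\operatorname{ball}(c,\rho_c)$, let $e\in\mathcal L_c$ with $|e|<\rho_c$, and put $\ell=\langle e,\pi_c(\cdot)\rangle$. If $y=\varepsilon v$ then, uniformly in $v$ and $e$, as $\varepsilon\to0$ and $k\varepsilon\to\infty$,*
$$\mathrm E[\ell(z^+)]-\ell(z)\ge\varepsilon^{-1}\{G(\varepsilon v)-G(\varepsilon(v+e))\}-o\bigl(1/(k\varepsilon)\bigr).$$

*Proof.* Put $h=1/(k+1)$ and $\lambda=\rho/(2+2|\eta|)$, and write $|y|=d(p,y)$.

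(i) Suppose that $|y|<\rho/2$. For each $s\in[0,1]$, both $\log_p[y,X]_s$ and $[y,\eta]_s$ lie within $|y|$ of $s\eta$. If $h\ge\lambda$, this gives $d(z^+,z\oplus\eta)\le2|y|/\lambda$, as required. For $s\le\lambda$ both curves are geodesics in $\operatorname{ball}(0,\rho)$ starting at $y$. Convexity of their distance therefore gives the same bound when $h<\lambda$. If $|y|\ge\rho/2$, the trivial bound $2(|y|+|\eta|)$ suffices.

(ii) The function $d(\cdot,X)^2-|\cdot|^2$ is convex on the ball, since $|\cdot|^2$ satisfies the CAT(0) inequality with equality. Hence $G$ is convex. Also $R\ge0$, since $\log_p$ is 1-Lipschitz.

If $x'=[y,x]_s$ with $0<s<1$, then $d(y',x)^2\le d(y',x')^2/s+d(x',x)^2/(1-s)$, with equality at $y'=y$. Thus
$$d(y',x)^2-d(y,x)^2\le s^{-1}\{d(y',x')^2-d(y,x')^2\}.\tag{2}$$
Apply this in $\mathbf M$ with $x'=[y,X]_\lambda$. Apply it also in $T_p$, with $y$ and $y'$ interchanged and $x''=[y',\eta]_\lambda$. Writing $R_X$ for the integrand of $R$, we obtain
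$$R_X(y')-R_X(y)\le\frac{d(y',x')^2+d(y,x'')^2-d(y,x')^2-d(y',x'')^2}{2\lambda}\le\frac{d(y,y')\,d(x',x'')}{\lambda}.$$
The last step is the quadruple inequality [24, Proposition 2.4]. Comparison with $\lambda\eta$ shows that $d(x',x'')\le|y|+|y'|$, which proves the Lipschitz bound.

A geodesic meets each closed cell in an interval. So, for fixed $x$ and $v$, the distance $d(\varepsilon v,x)$ is the least length of a polygonal path through one of finitely many sequences of cells. It is therefore a semialgebraic function of $\varepsilon$. The bounded semialgebraic function $\varepsilon^{-2}R_x(\varepsilon v)$ has a limit at $0$. Dominated convergence and the Lipschitz bound complete the proof of (ii).

(iii) Let $y_t=\varepsilon(v+te)$ for $|t|\le1$, and let $x'=[y_0,X]_h$. On the event $1+|\eta|<\rho_ck\varepsilon$, the point $x'$ lies in $\operatorname{ball}(\varepsilon c,2\varepsilon\rho_c)$. Hence $d(y_t,x')^2$ is a quadratic polynomial in $t$, with derivative $2\varepsilon\{\ell(y_0)-\ell(x')\}$ at $0$.

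A convex function touched from above by a smooth function has the same derivative at the point of contact. By (2), the convex function $g(t)=\frac12\{d(y_t,X)^2-|y_t|^2\}$ therefore satisfies
$$g(1)-g(0)\ge g'(0)=\varepsilon\{k\ell(y_0)-(k+1)\ell(x')\}=-\varepsilon\{\ell(z^+)-\ell(z)\}.$$
Off this event, the two outer expressions are bounded in modulus by $A\varepsilon(1+|\eta|)$. The result follows because $\mathrm E[1+|\eta|;\,1+|\eta|\ge x]=o(1/x)$. ∎

The constants in these estimates depend on $p$ only through $\rho$ and a square integrable bound for $|\eta|$. The proof also remains valid if $\log_p$ is replaced by any 1-Lipschitz map that agrees with it on the ball and at $X$, since such a map sends $[p,X]_s$ to $s\eta$.

A *centred pair* $(K,\xi)$ consists of a cone $K$ and a random point $\xi$ of $K$ such that $\sigma^2=\mathrm E|\xi|^2<\infty$ and
$$B(y):=-\mathrm E\langle y,\xi\rangle\ge0\qquad\text{for all }y\in K.$$
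The basic example is $(T_\mu,\log_\mu X_1)$, for which $B$ is the directional derivative at $\mu$ of $\frac12\mathrm E[d(\cdot,X_1)^2]$. The function $B$ is convex, homogeneous and $\sigma$-Lipschitz. We call the closed convex set $C=\{B=0\}$ the *critical cone*; it is the escape cone of [22]. By compactness of the unit sphere, for each $\varepsilon>0$ there is $A_\varepsilon$ with
$$d(y,C)\le\varepsilon|y|+A_\varepsilon B(y).\tag{3}$$

Suppose that $C$ is *flat*, that is, isometric to a convex cone with nonempty interior in a Euclidean space $\mathcal E$. On $C$ the concave function $\langle\cdot,\xi\rangle$ has mean zero, so it is almost surely linear. Thus $\langle v,\xi\rangle=\langle v,\xi^0\rangle$ for $v\in C$, where $\xi^0$ is a centred random vector in $\mathcal E$. Put $\Gamma=\operatorname{cov}(\xi^0)$.

The open cells of $K$ divide $C$ into finitely many convex pieces. Call $c\in C$ *regular* if it lies in the interior, relative to $\mathcal E$, of one of these pieces. Almost every point of $C$ is regular. For regular $c$ we have $\mathcal E\subset\mathcal L_c$, so $T_c=\mathcal E\times K'$ for a cone $K'$. Write
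$$\pi_c(y)=(u(y),w(y)),\qquad \xi'=w(\xi).$$
We use $(u,w)$ as coordinates near $c$, where $d(y,C)=|w(y)|$. The map $\pi_c$ is the identity on $C$. The inequality $\langle v,\xi^0\rangle\le\langle v,u(\xi)\rangle$ holds on $C$, with equality at the interior point $c$, so $u(\xi)=\xi^0$.

The convex function $-\langle\cdot,\xi\rangle$ is linear on $C$. Its derivatives in the directions of $K'$ are therefore the same at all points $p\in C$ near $c$. These derivatives determine the second component of $\pi_p\xi$, so $\pi_p\xi=\pi_c\xi$ almost surely. Consequently the *transversal pair* $(K',\xi')$ depends only on the cell containing $c$. Objects attached to it will carry a prime.

It also follows that Lemma 1 applies to the complex $K$ and the random point $\xi$ at each such $p$, with $\pi_c-p$ in place of $\log_p$ and with uniform constants. In particular,
$$B(u,\varepsilon w)=\varepsilon B'(w)+\varepsilon^2R_\varepsilon(u,w),\qquad 0\le R_\varepsilon(u,w)\le A|w|^2,\tag{4}$$
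so $(K',\xi')$ is centred. The function $R_\varepsilon$ is convex in $u$. Hence, locally in $u$,
$$|R_\varepsilon(u,w)-R_\varepsilon(\tilde u,w)|\le A|u-\tilde u|\,|w|^2.\tag{5}$$
By Lemma 1(ii), $R_\varepsilon$ converges locally uniformly to a locally Lipschitz function $H(u,w)$, which also satisfies (5). This function is homogeneous of degree $-1$ in $u$ and of degree $2$ in $w$. By (4), it is jointly convex for $w\in C'$.

We now state our hypothesis, by induction on the dimension of $K$. A centred pair is *nondegenerate* if $C=\{0\}$, or if the following three conditions hold.

* **(N1)** The cone $C$ is flat and $\Gamma$ is nonsingular.
* **(N2)** Almost every regular point has a neighbourhood in $K$ on which $B\ge\kappa\,d(\cdot,C)^2$ for some $\kappa>0$.
* **(N3)** The transversal pairs are nondegenerate.

These play the part of the usual assumptions of a nonsingular covariance and a nonsingular Hessian. For example, if $\mu$ lies inside a maximal cell, then $C=K$ is Euclidean and only the nonsingularity of $\Gamma$ is required.

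Condition (N1) is automatic when the support of $\xi$ contains a neighbourhood of the vertex. In that case all the functions $\langle\cdot,x\rangle$ are affine on $C$, and they separate its points. A geodesic space whose affine functions separate points is isometric to a convex subset of a normed space [13], and the CAT(0) inequality makes the norm Euclidean. Separation also shows that $\Gamma$ is nonsingular.

## 3. An auxiliary class of weakly convergent chains

Fix a centred pair $(K,\xi)$ with flat critical cone, and $T>0$. Let $q:K\to\mathbb R$ be locally Lipschitz and convex on $C$, and let $\varphi\ge0$ be continuous on $[0,T]$.

Let $n\to\infty$ through a sequence of real numbers. For each $n$, consider a $K$-valued chain $(Z_k)$ adapted to a filtration $(\mathcal F_k)$. Let $(\xi_k,\Lambda_k)$ be adapted copies of a fixed square integrable pair $(\xi,\Lambda)$, with $\Lambda\ge1+|\xi|$, such that $(\xi_{k+1},\Lambda_{k+1})$ is independent of $\mathcal F_k$. Put
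$$V^n_t=n^{-1/2}Z_{[nt]},\qquad W^n_t=n^{-1/2}\sum_{k\le nt}\xi^0_k .$$

We call the chains *admissible* if $V_0^n$ converges in law to a $C$-valued variable and the following holds. For each $\delta>0$ there are a constant $A$ and stopping times $\theta\le[nT]$, with $\limsup_n\mathrm P(\theta<[nT])\le\delta$, such that on $\{k<\theta\}$:

* **(A1)** $|Z_k|\le A\sqrt n$ and $d(Z_{k+1},Z_k\oplus\xi_{k+1})\le An^{-1/2}\Lambda_{k+1}$.
* **(A2)** For each regular $c$, if $y=n^{-1/2}Z_k\in\operatorname{ball}(c,\rho_c)$, $e\in\mathcal E$ and $|e|<\rho_c$, then
$$\sqrt n\,\mathrm E[\langle e,u(Z_{k+1})-u(Z_k)\rangle\mid\mathcal F_k]\ge\sqrt n\{B(y)-B(y+e)\}+\varphi(k/n)\{q(y)-q(y+e)\}-o(1).$$
The error is deterministic and uniform in $k$, $y$ and $e$.

The simplest example is the *free walk* $Z_{k+1}=Z_k\oplus\xi_{k+1}$. By (1), it satisfies
$$\mathrm E[d(Z_{k+1},v)^2\mid\mathcal F_k]\le d(Z_k,v)^2-2B(Z_k)+2B(v)+\sigma^2.\tag{6}$$
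In particular, $d(Z_k,v)^2-k\sigma^2$ is a supermartingale for $v\in C$. The free walks started at $\sqrt n\,v$, $v\in C$, are admissible with $q=0$. Indeed, the maximal inequality supplies $\theta$, and Lemma 1(iii), with $p=0$ and $k=n$, gives (A2).

For admissible chains, write $\operatorname{Av}[f_k]=n^{-1}\mathrm E\sum_{k<\theta}f_k$. The next lemma confines them to $C$. Its uniform integrability statement is what allows us to assume only second moments.

**Lemma 2.** *Admissible chains have the following properties.*

(i) *$\operatorname{Av}[B(Z_k)]$ is bounded, and $\lim_{r\to\infty}\limsup_n\operatorname{Av}[(B(Z_k)-r)_+]=0$.*

(ii) *$\sup_{t\le T}d(V^n_t,C)\to0$ in probability.*

(iii) *The processes $V^n$ are tight, with continuous limit points.*

*Proof.* By (A1), inequality (6) remains valid on $\{k<\theta\}$, for $\mathcal F_k$-measurable $v$, if $An^{-1/2}(1+d(Z_k,v))$ is added on the right. Taking $v=0$ and summing bounds $\operatorname{Av}[B(Z_k)]$.

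Let $D$ be the distance to the convex set $\{B\le r\}$. We claim that, on $\{k<\theta\}$,
$$\mathrm E[D(Z_{k+1})^2\mid\mathcal F_k]\le D(Z_k)^2-2(B(Z_k)-r)_++e_k,\tag{7}$$
where
$$e_k=\sigma^21_{\{B(Z_k)>r/2\}}+\mathrm E[|\xi|^2;\,\sigma|\xi|>r/2]+An^{-1/2}(1+d(Z_k,C)).$$
If $B(Z_k)>r$, take $v$ to be the projection of $Z_k$ on $\{B\le r\}$. If $B(Z_k)\le r$, then $D(Z_k\oplus\xi)\le|\xi|$, and this distance vanishes unless $B(Z_k)+\sigma|\xi|>r$. Together with (A1), this proves the claim.

By (3), (A1) and the bound on $\operatorname{Av}[B(Z_k)]$, the average of the last term of $e_k$ tends to zero. Markov's inequality then gives $\lim_r\limsup_n\operatorname{Av}[e_k]=0$. Also $\mathrm E[D(Z_0)^2;\theta>0]=o(n)$, by bounded convergence. Summing (7) proves (i).

Optional stopping in (7) gives, for $x>0$,
$$\mathrm P\Bigl(\max_{k\le\theta}D(Z_k)^2>xn,\ \theta>0\Bigr)\le x^{-1}\operatorname{Av}[e_k]+o(1).$$
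By (3), $d(z,C)\le D(z)+\varepsilon|z|+A_\varepsilon r$. Letting $n\to\infty$, then $r\to\infty$ and $\varepsilon\to0$, and finally $\delta\to0$, proves (ii).

For (iii), let $j$ be a stopping time and let $v$ be the projection of $Z_j$ on $C$. The perturbed form of (6) yields
$$\mathrm E[d(Z_{(j+l)\wedge\theta},v)^2;\,j<\theta]\le\mathrm E[d(Z_j,C)^2;\,j<\theta]+Al=o(n)+Al.$$
This verifies Aldous's criterion. The limits are continuous because $\max_{k\le nT}\Lambda_k=o_{\mathrm P}(\sqrt n)$. ∎

The limiting drift will be defined only almost everywhere. The following simple case of Krylov's estimate shows that this suffices.

**Lemma 3.** *Let $V=V_0+W+J$, where $W$ is a Brownian motion in $\mathcal E$ with nonsingular covariance and $J$ is continuous, adapted and of finite variation. Then $V$ almost surely spends zero time in any given Lebesgue null set.*

*Proof.* We may assume that $W$ is standard, and stop at a bounded time before which $|V|$ and the variation of $J$ are bounded. Let $f$ be smooth and supported in a fixed ball. Its Newtonian potential $\psi$, normalised by $\Delta\psi=2f$, satisfies $\|\nabla\psi\|_\infty\le A\|f\|_{L^p}$ for any fixed finite $p>\dim\mathcal E$. Itô's formula gives $\mathrm E\int f(V_t)\,dt\le A\|f\|_{L^p}$. Thus the expected occupation measure is absolutely continuous. ∎

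Suppose that $b$ is defined on a set of full measure in $C$ and satisfies there
$$\langle b(v)-b(\tilde v),v-\tilde v\rangle\le0.\tag{8}$$
Such a map is locally bounded in the interior of $C$. Consider the equation
$$dV_t=dW_t+\{b(V_t)-\varphi(t)\nabla q(V_t)\}\,dt+dL_t,\tag{9}$$
where $W$ is a Brownian motion with covariance $\Gamma$. A solution is a continuous adapted $C$-valued process for which the drift is integrable and $L$ is continuous and of finite variation, with
$$\langle v,dL_t\rangle\ge0\quad\text{for all }v\in C,\qquad\langle V_t,dL_t\rangle=0.\tag{10}$$
This is the usual formulation of normal reflection; cf. [10].

By (8), (10) and convexity of $q$, the distance between two solutions driven by the same path $W$ is nonincreasing. A solution is therefore a function of $(V_0,W)$, and its law is unique.

**Proposition.** *Let $(K,\xi)$ be nondegenerate. There is a map $b$, depending only on the law of $\xi$, homogeneous of degree $-1$ and satisfying (8), with the following property. For all admissible chains, $(V^n,W^n)$ converges weakly to $(V,W)$, where $V$ solves (9).*

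*Moreover, $\langle b(v),v\rangle$ is a nonnegative constant. The number $\tau=\operatorname{tr}\Gamma+2\langle b(v),v\rangle$ is zero if $C=\{0\}$. Otherwise*
$$\tau=\operatorname{tr}\Gamma+\tfrac12\tau'=\operatorname{tr}\Gamma+\tfrac12\operatorname{tr}\Gamma'+\tfrac14\operatorname{tr}\Gamma''+\cdots,\tag{11}$$
*for any choice of successive transversal pairs.*

The map $b$ is given recursively by (14) below.

*Proof.* If $C=\{0\}$, the assertion is Lemma 2(ii). Otherwise $\dim K'<\dim K$, and we may assume the Proposition for the transversal pairs.

Fix a regular point $c$ at which the bound in (N2) holds. Let $U\subset\mathcal E$ be an open ball about $c$, of radius less than $\rho_c/3$. Take it so small that this bound, (4) and (5) hold on the ball in $K$ of three times the radius. Below, $|e|$ is smaller than the radius of $U$.

*Step 1: the transversal diffusion.* Let $m\to\infty$, and suppose that $z_m/m\to u\in\overline U$ and $w(z_m)/\sqrt m\to w\in C'$. Let $\hat Z_j$ be the free walk from $z_m$. We claim that the chains $w(\hat Z_j)$ are admissible in $K'$ on any finite time interval, with $m$ in place of $n$, $\varphi=1$ and $q=H(u,\cdot)$.

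Stop when $d(\hat Z_j,u(z_m))$ first exceeds $A\sqrt m$. By (6), this is unlikely to occur within $O(m)$ steps if $A$ is large. Before that time, $p=u(\hat Z_j)/m$ tends uniformly to $u$, and
$$\hat Z_j/m=(p,\varepsilon y),\qquad \varepsilon=m^{-1/2},\qquad y=w(\hat Z_j)/\sqrt m,\qquad |y|\le A.$$
Apply Lemma 1 to the complex $K$, with base point $p$ and $k=m$. The $K'$-components of $z$, $z^+$ and $\eta$ are $w(\hat Z_j)$, $w(\hat Z_{j+1})$ and $\xi'_{j+1}$. Part (i) gives (A1), with $\Lambda=1+|\xi|$. Part (iii) gives (A2), since $G(0,\varepsilon y)=\varepsilon B'(y)+\varepsilon^2R_\varepsilon(p,y)$.

By the inductive hypothesis, $w(\hat Z_{[mt]})/\sqrt m$ converges weakly to the solution $Y=Y^{u,w}$ in $C'$ of
$$dY_t=dW'_t+\{b'(Y_t)-\nabla_wH(u,Y_t)\}\,dt+dL'_t,\qquad Y_0=w.\tag{12}$$
In particular, this solution exists for every $(u,w)\in\overline U\times C'$. By uniqueness, it is a Markov process.

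*Step 2: its stationary law.* If $C'=\{0\}$, then $Y=0$ and the assertions of this step are trivial. In general, Itô's formula and homogeneity give
$$d|Y_t|^2=2\langle Y_t,dW'_t\rangle+\{\tau'-4H(u,Y_t)\}\,dt.\tag{13}$$
By (N2), $H(u,w)\ge\kappa|w|^2$ on $C'$. Hence $\sup_t\mathrm E|Y_t|^4\le A(1+|w|^4)$, uniformly in $u$.

For solutions with parameters $u$ and $\tilde u$ and the same noise, convexity and (5) give
$$d|Y_t-\tilde Y_t|^2\le A|u-\tilde u|(|Y_t|^2+|\tilde Y_t|^2)\,dt.$$
Thus the transition laws are jointly continuous in $(u,w)$, and the semigroup $P_t^u$ does not increase Lipschitz constants. With the moment bound, this shows that a stationary law exists.

Every stationary law is absolutely continuous, by Lemma 3. Near a segment in the interior of $C'$, the drift is bounded and there is no reflection. The nonsingular noise can therefore carry $Y$ along that segment in a short time with positive probability. It follows that every stationary law has support $C'$.

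Let $\nu$ be an ergodic stationary law and let $f$ be bounded and Lipschitz. The functions $t^{-1}\int_0^tP^u_sf\,ds$ converge $\nu$-almost everywhere to $\int f\,d\nu$. They have a common Lipschitz constant, so they converge everywhere. Hence there is only one ergodic law, and so only one stationary law, which we denote by $\nu_u$.

Suppose that $u_j\to u$, that the $w_j$ are bounded, and that $t_j\to\infty$. The expected normalised occupation measures of $Y^{u_j,w_j}$ on $[0,t_j]$ are tight. By joint continuity, their limit points are stationary for $P^u$. Thus, for bounded Lipschitz $f$,
$$\frac1t\int_0^t\mathrm E f(u,Y^{u,w}_s)\,ds\longrightarrow\bar f(u):=\int f(u,w)\,\nu_u(dw)$$
uniformly on compact subsets of $\overline U\times C'$, and $\bar f$ is continuous. The $\nu_u$ have uniformly bounded fourth moments. Hence
$$\bar H_e(u):=\int\{H(u+e,w)-H(u,w)\}\,\nu_u(dw)$$
is continuous in $u$, and (13) gives $\int H(u,w)\,\nu_u(dw)=\tau'/4$.

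Let $\mathcal G$ be the set of regular points $u$, satisfying the bound in (N2), at which $H(\cdot,w)$ is differentiable for almost every $w\in C'$. By convexity and Fubini's theorem, $\mathcal G$ is a cone of full measure in $C$. On it define
$$b(u)=-\int\nabla_uH(u,w)\,\nu_u(dw).\tag{14}$$
Dominated convergence and Euler's identity give
$$\lim_{s\downarrow0}s^{-1}\bar H_{se}(u)=-\langle e,b(u)\rangle,\qquad\langle b(u),u\rangle=\tau'/4.\tag{15}$$
The process $\sqrt\lambda\,Y_{t/\lambda}$ solves (12) with parameter $\lambda u$, so $b(\lambda u)=b(u)/\lambda$.

*Step 3: averaging.* Now take any admissible chains, and put
$$u_k=n^{-1/2}u(Z_k),\qquad w_k=n^{-1/4}w(Z_k).$$
Let $f$ be Lipschitz with compact support in $U\times K'$, and extend $\bar f$ by zero outside $U$. We show that
$$\sup_{t\le T}\Bigl|\frac1n\sum_{k<nt}\{f(u_k,w_k)-\bar f(u_k)\}\Bigr|\xrightarrow{\ \mathrm P\ }0.\tag{16}$$
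As $f$ is bounded, it suffices to consider a fixed $t$. As $\delta$ is arbitrary, we may continue the chain after $\theta$ as a free walk.

Fix $T'>0$ and put $N=[T'\sqrt n]$. With $\hat Z$ the free walk from $z$, define
$$f_n(z)=\frac1N\sum_{j<N}\mathrm E f\bigl(n^{-1/2}u(\hat Z_j),\,n^{-1/4}w(\hat Z_j)\bigr).$$
We first replace $\sum_kf(u_k,w_k)$ by $\sum_kf_n(Z_k)$, in three stages.

1. Replace each term by the average of the $N$ terms starting with it. This changes the sum by $O(N)$.
2. Replace these averages by their conditional expectations given $\mathcal F_k$. Differences whose indices are at least $N$ apart are orthogonal, so the change is $O(\sqrt{nN})$ in $L^2$.
3. Replace the chain after time $k$ by the free walk with the same increments. By (1) and (A1), their expected distance is at most $AT'$ during $N$ steps. Each term therefore changes by $O(n^{-1/4})$.

All three errors are $o_{\mathrm P}(n)$.

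Next consider points $z_n$ with $|z_n|\le A\sqrt n$ and $B(z_n)\le r$. Along a subsequence, $z_n/\sqrt n\to u\in C$. By (6), the free walk from $z_n$ moves a distance $o_{\mathrm P}(\sqrt n)$ in $N$ steps. If $u\notin U$, it follows that $f_n(z_n)\to0=\bar f(u)$.

If $u\in U$, then (N2) and (4) give $\kappa|w(z_n)|^2\le r\sqrt n$ and $B'(w(z_n))\le r$. Along a further subsequence, $n^{-1/4}w(z_n)\to w\in C'$, with $|w|^2\le r/\kappa$. Step 1, with $m=\sqrt n$, gives
$$f_n(z_n)\to\frac1{T'}\int_0^{T'}\mathrm E f(u,Y^{u,w}_s)\,ds.$$
By Step 2, $f_n(Z_k)-\bar f(u_k)$ is therefore uniformly small on $\{k<\theta,\ B(Z_k)\le r\}$ when first $n$ and then $T'$ tends to infinity. By Lemma 2(i), the expected proportion of indices $k<\theta$ with $B(Z_k)>r$ is $O(1/r)$. This proves (16).

*Step 4: the limiting equation.* By Lemma 2 and Donsker's theorem, $(V^n,W^n)$ is tight. Let $(V,W)$ be a limit point and put $J=V-V_0-W$. Then $V$ lies in $C$, and $W$ is a Brownian motion in the joint filtration.

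For $v\in C$ and $k<\theta$, (1) and (A1) give
$$\langle Z_{k+1},v\rangle-\langle Z_k,v\rangle-\langle\xi^0_{k+1},v\rangle\ge-A|v|n^{-1/2}\Lambda_{k+1},$$
$$|Z_{k+1}|^2-|Z_k|^2\le2\{\langle Z_k,\xi_{k+1}\rangle+B(Z_k)\}+A\Lambda_{k+1}^2.$$
Let $\bar Z_k$ be the projection of $Z_k$ on $C$. The expression in braces differs from $\langle\bar Z_k,\xi^0_{k+1}\rangle$ by a martingale difference of conditional variance at most $\sigma^2d(Z_k,C)^2$. By Lemma 2(ii), the partial sums of these differences are uniformly $o_{\mathrm P}(n)$.

The $W^n$ are martingales with bounded expected quadratic variation. Hence $n^{-1}\sum_{k<nt}\langle\bar Z_k,\xi^0_{k+1}\rangle$ converges, jointly with $(V^n,W^n)$, to $\int_0^t\langle V,dW\rangle$ [18, Theorem 2.2]. As $\delta$ is arbitrary, we obtain almost surely, with a finite random $A$,
$$\langle v,dJ_t\rangle\ge-A|v|\,dt\quad(v\in C),\qquad d|V_t|^2\le2\langle V_t,dW_t\rangle+A\,dt.$$
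Since $C$ spans $\mathcal E$, the first inequality shows that $J$ has finite variation. By Itô's formula, the second gives $\langle V_t,dJ_t\rangle\le A\,dt$. The singular part $L$ of $J$ therefore satisfies (10).

It remains to find the absolutely continuous part of $J$. Suppose that $k<\theta$ and that $y=n^{-1/2}Z_k$ is near $U$. By (A1) and Lemma 1(i), applied as in Step 1,
$$|u(Z_{k+1})-u(Z_k)-\xi^0_{k+1}|\le A\{n^{-1/2}+d(y,C)\}\Lambda_{k+1}.$$
By Lemma 2(ii), these increments may be replaced by their conditional means, with total error $o_{\mathrm P}(\sqrt n)$. Those means are bounded below by (A2). By (4), with $\varepsilon=n^{-1/4}$,
$$\sqrt n\{B(y+e)-B(y)\}=R_\varepsilon(u_k+e,w_k)-R_\varepsilon(u_k,w_k).$$
The modulus of this expression is at most $A|w_k|^2\le AB(Z_k)/\kappa$. Lemma 2(i) therefore allows us to cut it off for large $|w_k|$. We can then replace $R_\varepsilon$ by $H$ and apply (16). It follows that, almost surely, whenever $V$ stays in $U$ during $[t_1,t_2]$,
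$$\langle e,J_{t_2}-J_{t_1}\rangle\ge-\int_{t_1}^{t_2}\bigl[\bar H_e(V_t)+\varphi(t)\{q(V_t+e)-q(V_t)\}\bigr]\,dt.\tag{17}$$

Countably many balls $U$ cover $\mathcal G$, and it suffices to use a countable dense set of vectors $e$. By Lemma 3, for almost every $t$ the point $V_t$ lies in $\mathcal G$ and $q$ is differentiable there. Differentiate (17), replace $e$ by $se$, and let $s\downarrow0$ using (15). Doing this for both $e$ and $-e$ gives $\dot J_t=b(V_t)-\varphi(t)\nabla q(V_t)$. Thus $V$ solves (9).

*Step 5: monotonicity.* Let $v,\tilde v\in\mathcal G$. Run free walks from $\sqrt n\,v$ and $\sqrt n\,\tilde v$ with the same increments, and take a joint limit point $(V,\tilde V,W)$. By (1), $|V_t-\tilde V_t|\le|v-\tilde v|$. By (15), (17) and continuity of $\bar H_e$,
$$t^{-1}(V_t-v-W_t)\to b(v)\qquad\text{as }t\downarrow0,\tag{18}$$
and similarly for $\tilde V$. This proves (8). The solution of (9) is therefore unique, and the convergence assertion follows from Step 4.

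Finally, by (15), the function $a(v)=\langle b(v),v\rangle$ takes finitely many values, all nonnegative. Applying (8) to $\lambda v$ and $\tilde v$ gives
$$a(v)+a(\tilde v)\le\lambda\langle b(\tilde v),v\rangle+\lambda^{-1}\langle b(v),\tilde v\rangle.$$
Suppose that values $a_1$ and $a_2$ are both taken arbitrarily near an interior point of $C$. Local boundedness of $b$ gives $a_1+a_2\le\lambda a_2+a_1/\lambda$ for all $\lambda>0$, which forces $a_1=a_2$. Since the interior of $C$ is connected, $a$ is constant, and (11) follows from (15). ∎

## 4. The main result

We return to the inductive means of i.i.d. random points $X_k$ of finite variance on a complex $\mathbf M$. Take $K=T_\mu$ and $\xi_k=\log_\mu X_k$, and define
$$q(v)=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon^2}\mathrm E[d(\varepsilon v,X_1)^2-d(\varepsilon v,\xi_1)^2].$$
By Lemma 1(ii), this limit exists, is locally Lipschitz, and is convex on $C$. It records the curvature met by geodesics away from $\mu$. It vanishes if $\mathbf M$ is itself a cone with vertex $\mu$.

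**Theorem.** *Suppose that $(T_\mu,\log_\mu X_1)$ is nondegenerate. Then the processes*
$$V^n_t=\frac{[nt]}{\sqrt n}\log_\mu S_{[nt]}$$
*converge weakly in $\mathbb D([0,\infty),T_\mu)$ to the unique continuous $C$-valued process with $V_0=0$ that solves, on $(0,\infty)$,*
$$dV_t=dW_t+\{b(V_t)-t^{-1}\nabla q(V_t)\}\,dt+dL_t.\tag{19}$$
*Here $W$ is a Brownian motion with covariance $\Gamma$, $b$ is given by (14), and $L$ satisfies (10). In particular, $\sqrt n\log_\mu S_n$ converges in law to $V_1$.*

*Proof.* Put $Z_0=0$ and $Z_k=k\log_\mu S_k$. The CAT(0) inequality for $d(\mu,S_{k+1})^2$, together with $d(S_k,X_{k+1})\ge d(\log_\mu S_k,\xi_{k+1})$, gives $|Z_{k+1}|\le|Z_k\oplus\xi_{k+1}|$. Thus (6) holds with $v=0$, and so
$$\mathrm P\Bigl(\sup_{s\le t}|V^n_s|>x\Bigr)\le\frac{\sigma^2t}{x^2},\qquad\sum_{k<l}\mathrm E B(Z_k)\le\frac{\sigma^2l}2.\tag{20}$$

Fix $t_0>0$. For large $n$, choose $k_n\in[nt_0,2nt_0]$ with $\mathrm EB(Z_{k_n})\le2\sigma^2$. Any subsequence has a further subsequence along which $k_n/n\to t_1$ and $n^{-1/2}Z_{k_n}$ converges in law. The limit is supported on $C$.

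We claim that, along it, the chains $(Z_{k_n+j})_{j\ge0}$ are admissible, with the above $q$ and $\varphi(t)=1/(t_1+t)$. Stop when $|Z_k|$ first exceeds $A\sqrt n$; by (20), this is unlikely for large $A$. Before that time $d(S_k,\mu)\le A/(t_0\sqrt n)$, so Lemma 1(i) gives (A1). Lemma 1(iii), with $\varepsilon=\sqrt n/k$, gives (A2), because
$$\sqrt n\,\varepsilon^{-1}G(\varepsilon y)=\sqrt n\,B(y)+\frac nk\,q(y)+o(1)$$
uniformly for bounded $y$.

The Proposition now gives convergence on compact subintervals of $[t_1,\infty)$ to a solution of (19). The first bound in (20) controls the interval $[0,2t_0]$. Letting $t_0\downarrow0$ shows that $(V^n,W^n)$ is tight, and that every limit point is continuous, starts at $0$ and solves (19) on $(0,\infty)$. The distance between two such solutions with the same $W$ is nonincreasing and tends to zero as $t\downarrow0$. Hence they coincide. ∎

As a first application, let $\mathbf M$ be a locally finite Euclidean building or an open book, and let the support of $X_1$ contain a neighbourhood of $\mu$. Then (N1) holds. Any two cells of $T_\mu$ lie in a common Euclidean subspace, so $B$ is linear on each cell. Hence $B\ge\kappa\,d(\cdot,C)$, and the transversal critical cones are trivial. The Theorem applies with $b=0$.

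Tree space behaves differently. A point of $\mathbf T_l$, the space of unrooted trees with $l\ge4$ leaves, assigns positive lengths to a set of pairwise compatible splits of the leaves, each split having at least two leaves on each side. This space is a CAT(0) cone in which geodesics extend indefinitely. Its tangent cone at a tree is $\mathbb R^m\times\prod_i\mathbf T_{l_i}$, where $m$ is the number of internal edges and the $l_i\ge4$ are the degrees of the unresolved vertices; cf. [7].

**Lemma 4.** *For each nonzero $c\in\mathbf T_l$ there is a nonempty open cone $O$ such that $\langle y,x\rangle=-|y||x|$ for all $x\in O$ and all $y$ near $c$.*

*Proof.* Extend the splits of $c$ to a binary tree. Choose a split $\alpha$ that separates the two leaves of each cherry of this tree, that is, of each pair of leaves with a common neighbour. Both sides of every split of $c$ contain a cherry, so $\alpha$ is incompatible with all these splits.

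Fix a split $\beta$ of $c$. Each side of $\alpha$ contains a pair of leaves separated by $\beta$. On each side, start with such a pair and add the remaining leaves one at a time. The resulting nested sets define a binary tree that contains $\alpha$ and has all its splits incompatible with $\beta$. Give $\alpha$ length $1$ and the other splits a sufficiently small positive length, and call this tree $x_0$.

Let $x$ and $y$ be unit vectors with directions close to those of $x_0$ and $c$. They have no split in common. We claim that every compatible set $\Sigma$ of splits satisfies
$$\sum_{\gamma\in\Sigma}(y_\gamma^2+x_\gamma^2)\le1.$$
This is clear if $\Sigma$ contains none, or all, of the splits of $x$. In the remaining case $\Sigma$ omits $\beta$. If it also omits $\alpha$, the sum is at most $(1-y_\beta^2)+(1-x_\alpha^2)<1$. If it contains $\alpha$, it omits every split of $c$ and at least one split of $x$, so the sum is less than $1$ for $y$ close enough to $c/|c|$.

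Thus $z\mapsto\sum_\gamma(y_\gamma-x_\gamma)z_\gamma$ is 1-Lipschitz on every orthant, and hence on $\mathbf T_l$. Its values at $y$ and $x$ are $1$ and $-1$, so $d(y,x)=2$. ∎

**Corollary.** *Let $X_1$ have finite variance on $\mathbf T_l$, and let its support contain a neighbourhood of $\mu$. Then the Theorem applies.*

*The critical cone is $\mathbb R^m\times\prod_iC_i$, where each $C_i\subset\mathbf T_{l_i}$ is either $\{0\}$ or a ray. The drift $b$ has no component in $\mathbb R^m$. Along a ray $C_i$, with coordinate $v_i$, its component is*
$$b_i(v)=\frac{\tau_i'}{4v_i},$$
*where $\tau'_i$ is the constant (11) for the transversal pair of $\mathbf T_{l_i}$ at that ray.*

*Proof.* Consider any centred pair on a product $\mathbb R^m\times\prod_i\mathbf T_{l_i}$ whose support contains a neighbourhood of the vertex. We prove nondegeneracy by induction on dimension. The function $B$ is a sum of nonnegative functions of the factors, and its Euclidean summand is zero.

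By Lemma 4, near each nonzero point of $\mathbf T_{l_i}$ the function $B_i-a|\cdot|$ is convex, where $a=\mathrm E[|\xi_i|;\xi_i\in O]>0$ and $\xi_i$ is the component of $\xi$ in that factor. Hence $C_i$ cannot contain a two-dimensional sector.

Nor can $C_i$ contain unit vectors $c$ and $\tilde c$ at angle $\pi$. If it did, then $\langle c,x\rangle+\langle\tilde c,x\rangle$ would be nonpositive by (1) and would have mean zero, so it would vanish for every $x$. The open cone $O$ associated with $c$ would then be the ray through $\tilde c$. This is impossible for $l_i\ge5$. For $l_i=4$, the identity fails on the third ray of $\mathbf T_4$. Thus $C_i$ is $\{0\}$ or a ray.

If $C_i=\{0\}$, then $B_i$ grows linearly. If $C_i$ is a ray, the convexity of $B_i-a|\cdot|$ gives, in local coordinates,
$$B_i(u,w)\ge a\bigl\{(u^2+|w|^2)^{1/2}-u\bigr\}.$$
This proves (N2), and (N1) follows from the assumption on the support.

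Each $K'$ is again a product of a Euclidean space and tree spaces. Since geodesics extend, the norm-preserving map $\pi_c$ is onto. So the support of $\xi'$ contains a neighbourhood of the vertex, and (N3) follows by induction.

Finally, the free walk acts separately on each factor. By (18), $b$ can therefore be computed factor by factor, and (15) gives the stated formula. ∎

Suppose, in the Corollary, that $\mu$ is the star tree and that $C$ is the ray through a unit vector $c$. Then $q=0$, $\Gamma=\mathrm E\langle c,X_1\rangle^2$, and $d|V|^2=2\langle V,dW\rangle+\tau\,dt$. So $\Gamma^{-1/2}|V|$ is a Bessel process of dimension $\tau/\Gamma$. If $c$ is a binary tree, then $K'$ is Euclidean and $\tau'=\sigma^2-\Gamma$. Hence
$$n\,d(S_n,\mu)^2\Longrightarrow\Gamma\,\chi^2_{(\Gamma+\sigma^2)/(2\Gamma)}.\tag{21}$$
This case occurs for every law of full support and finite variance with $\mathrm E[\pi_cX_1]=0$.

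For comparison, the sample Fréchet mean $\mu_n$ here satisfies $n|\mu_n|=\max_{|v|\le1}\sum_{k\le n}\langle v,X_k\rangle$. By the central limit theorem for Lipschitz random fields, $\sqrt n|\mu_n|$ converges in law to the positive part of an $N(0,\Gamma)$ variable. That limit has second moment $\Gamma/2$, while the limit in (21) has mean $(\Gamma+\sigma^2)/2$. The recursion thus adds half of the total variance, however small $\Gamma$ may be.

The last result shows that the nondegeneracy assumption cannot simply be dropped.

**Counterexample.** *There are compactly supported laws on $\mathbf T_5$ for which $n\,d(S_n,\mu)^2$ does not converge in law.*

*Proof.* The link of the vertex of $\mathbf T_5$ is the Petersen graph with edges of length $\pi/2$. A five-cycle spans a convex subcone $K$ of total angle $5\pi/2$. We work in $K$, with polar coordinates $(r,\vartheta)$, $|\vartheta|\le5\pi/4$.

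For a probability measure $\lambda$ on $[0,\pi/8]$, define a law $P_\lambda$ on $K$ as follows:

* put mass $1/4$ at each of $(1,\pi/2)$ and $(1,-\pi/2)$;
* put mass $1/8$ at each of $(1,\pi-\phi)$ and $(1,-\pi+\phi)$, with $\phi$ distributed according to $\lambda$;
* put mass $1/4$ at $(\int\cos\phi\,d\lambda,\,0)$.

The folding map at angle $0$ is $F(r,\vartheta)=re^{i\vartheta}$ for $|\vartheta|\le\pi$, and $F(r,\vartheta)=-r$ otherwise. Since $\mathrm EF(X)=0$,
$$B(y)=\mathrm E[\langle Fy,FX\rangle-\langle y,X\rangle],$$
and the integrand is nonnegative. Thus $\mu=0$ and $q=0$.

Let $\phi_0=\min\operatorname{supp}\lambda$, and let $y\ne0$ have angle $\vartheta$. The integrand vanishes if $|\vartheta|\le\phi_0$. It is positive at the support point of angle $-\pi+\phi_0$ if $\phi_0<\vartheta\le\pi/2$. It is positive at the point of angle $-\pi/2$ if $\pi/2<\vartheta\le\pi$, and at the point of angle $\pi/2$ if $\vartheta>\pi$. By symmetry, $C=\{|\vartheta|\le\phi_0\}$.

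We use two classes of measures $\lambda$. If $\phi_0>0$, then $C$ is a two-dimensional sector, the pair is nondegenerate, and $\tau=\sigma^2$. If $\lambda(\{0\})>0$, then $C$ is a ray and $B(1,\vartheta)\ge\lambda(\{0\})(1-\cos\vartheta)/8$ near it. The pair is again nondegenerate, with $K'=\mathbb R$ and $\Gamma'\ge1/2$. So $\tau=\sigma^2-\Gamma'/2\le\sigma^2-1/4$.

In both cases $\sigma^2\le1$, and Itô's formula gives $\mathrm E|V_1|^2=\tau$ and $\mathrm E|V_1|^4\le3$. Hence $\mathrm E(|V_1|^2-12)_+\le1/16$. Consider the functions
$$h_n(\lambda)=\sigma^2(\lambda)-\mathrm E_\lambda\min\{n|S_n|^2,12\},$$
which are continuous for the weak topology. By the Theorem, $\lim h_n\le1/16$ on the first class and $\lim h_n\ge1/4$ on the second.

Both classes are dense in the compact space of measures $\lambda$. Therefore, for every $N$, the open sets $\bigcup_{n\ge N}\{h_n<1/8\}$ and $\bigcup_{n\ge N}\{h_n>3/16\}$ are dense. By Baire's theorem, some $\lambda$ belongs to all of them. For this $\lambda$ the sequence $h_n(\lambda)$ does not converge, so $n|S_n|^2$ has no limit in law. ∎

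The sample Fréchet means of every $P_\lambda$ satisfy the central limit theorem of [15]. On a singular space, therefore, the difference between sample and recursive means noted in [20] extends to whether a limit exists at all. The limit for sample means here is determined by the critical cone and the Gaussian field on it, whereas inductive means also respond to the rate at which $B$ grows away from that cone. We have not treated critical cones that are not flat, regularly varying growth of $B$ that is flatter than quadratic, or complexes with curved cells.
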